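\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Wh}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\one}{\mathbf 1}

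\title{A Sturm bound for the Kirillov model in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$. Matringe and Moss proved that, in a Noetherian family of Whittaker type, a Whittaker function on $\GL_n(F)$ is determined by its restriction to the mirabolic subgroup. We show that finitely many explicit values suffice. A Whittaker function of level $m$ is zero once it vanishes at the mirabolic elements whose determinant has valuation at most $(n-1)(m+1)$. No Noetherian or admissibility hypothesis is needed. The bound can never be taken below $(n-1)m$. We reach this optimal value in characteristic zero when $q>2$, and over every coefficient ring for vectors fixed by the first congruence subgroup of $\GL_{n-1}(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\fo$, maximal ideal $\fp=(\varpi)$ and residue field $\mathbb F_q$ of characteristic $p$. For $n\geq2$, let $P_n$ be the mirabolic subgroup of $G_n=\GL_n(F)$ and $N_n$ its upper unitriangular subgroup. Restriction to $P_n$ is injective on the Whittaker model of an irreducible generic complex representation. This is due to Gelfand and Kazhdan \cite{GK} in the cuspidal case and to Bernstein and Zelevinsky \cite{BZ} in general, and it was extended to reducible representations in \cite{JS,EH}. Matringe and Moss \cite[Theorem 1.1]{MM} proved it in families. Their theorem concerns admissible, finitely generated spaces $\Wh$ of Whittaker functions over a Noetherian $W(\overline{\mathbb F}_\ell)$-algebra, $\ell\neq p$, with $\Wh_{N_n,\psi}$ free of rank one.

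To prove a congruence with that theorem one still has to check infinitely many values. For modular forms, Sturm's theorem \cite{St} reduces such a check to a number of coefficients depending only on the weight and the level. The closest local result we know is Lapid's \cite{La}, which bounds the support of Whittaker functions of complex \emph{supercuspidal} representations linearly in the level (see also \cite{GLMS}). His proof compares degrees in a functional equation. It uses positivity and compactness of supports, and neither is available in a general family.

Put $R_0=\Z[1/p,\mu_{p^\infty}]$, and let $\psi:F\to R_0^\times$ be trivial on $\fo$ but not on $\fp^{-1}$. Let $K_n(m)\subseteq K_n=\GL_n(\fo)$ be the principal congruence subgroup of level $m\geq0$, and set
\[P_n^{\leq d}=\{g\in P_n:\val\det g\leq d\}.\]

\begin{thm}\label{main}
Let $A$ be a commutative $R_0$-algebra, and let $\Wh\subseteq\Ind_{N_n}^{G_n}\psi_A$ be an $A[G_n]$-submodule such that $\Wh_{N_n,\psi}$ is a cyclic $A$-module. Let $W\in\Wh$ be fixed by $K_n(m)$. Put
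\[d=\begin{cases}(n-1)m&\text{if $A$ is a $\Q$-algebra and $q>2$, or if $W$ is fixed by $K_{n-1}(1)$,}\\ (n-1)(m+1)&\text{otherwise.}\end{cases}\]
If $W$ vanishes on $P_n^{\leq d}$, then $W=0$. For all $A\neq0$, $n$ and $m$, this fails with $d=(n-1)m-1$, even for $W$ fixed by $K_{n-1}$.
\end{thm}

Only finitely many $(N_n,P_n\cap K_n(m))$-double cosets in $P_n^{\leq d}$ can meet the support of a Whittaker function of level $m$. So the test is finite, and it does not depend on the family. Letting $m$ vary gives back \cite[Theorem 1.1]{MM}. We also obtain a finite form of the integrality criterion \cite[Corollary 4.3]{MM}, in Corollary \ref{integral}.

We do not prove that $d=(n-1)m$ works in every case. For $m\geq2$, a gap of at most $n-1$ remains when $q=2$ or when $A$ is not a $\Q$-algebra.

Theorem \ref{main} follows from a statement about arbitrary smooth modules $V$. For $v\in V$, let $W_v(g)$ be the class of $gv$ in $V_{N_n,\psi}$. Put $\bar u(y)=\left(\begin{smallmatrix}I_{n-1}&0\\y&1\end{smallmatrix}\right)$ and $\Lambda_m=\bar u(\varpi^m\fo^{n-1})$.

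\begin{thm}\label{general}
Let $V$ be a smooth $R_0[G_n]$-module, $v\in V$ and $m\in\Z$. Put $d=(n-1)m$ if $V$ is a $\Q$-vector space and $q>2$, or if $v$ is fixed by $K_{n-1}(1)$ and $\Lambda_m$. Otherwise put $d=(n-1)(m+1)$. If $W_v$ vanishes on $P_n^{\leq d}\Lambda_m$, then $W_v=0$.
\end{thm}

As in \cite{MM}, we start from the Rankin--Selberg functional equation. A direct comparison of degrees gives a bound of slope $\binom n2$ in $m$. To reach the slope $n-1$, we show that invariance under $\Lambda_m$ forces the Kirillov function to have a component of large conductor. For this we decompose the Gelfand--Graev representation of $G_{n-1}$ by means of an auxiliary compactly induced cuspidal representation. The description of its Whittaker functions goes back to \cite{BH1,PS}. The poles of the zeta integrals are then removed by induction on $n$, using Jacquet modules. The last saving in characteristic zero comes from an inequality in the Steinberg representation of a finite affine group.

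\section{Setting}

Until Section \ref{final}, \emph{$\psi$ is trivial on $\fp$ but not on $\fo$}. We put $r=n-1$ and embed $G_j$ in the upper left corner of $G_n$. Fix a prime $\ell\neq p$ and identify an algebraic closure of $W(\overline{\mathbb F}_\ell)[1/\ell]$ with $\C$. We treat two settings together.
\begin{itemize}
\item In the \emph{integral setting}, $R$ is the integral closure of $W(\overline{\mathbb F}_\ell)$ in $\C$, and $\I$ is the wild inertia subgroup of the Weil group $W_F$.
\item In the \emph{complex setting}, $R=\C$ and $\I$ is the inertia subgroup.
\end{itemize}
All modules are smooth and over $R$. Induction and Jacquet functors are not normalized. Twisted coinvariants under unipotent groups are exact.

\subsection*{The center}
Let $\phi_\pi$ be the semisimple representation of $W_F$ attached to an irreducible complex representation $\pi$, and let $\Fr$ be a geometric Frobenius element. We call $\phi_\pi|_\I$ the \emph{type} of $\pi$. A \emph{class} is a $W_F$-orbit $\Theta$ of irreducible representations of $\I$. We call it a character if it consists of a single character. It then extends to a character of $W_F$ of finite order \cite[\S1]{BH2}. The trivial class is $\one$. Let $U_a$ be the unipotent radical of the standard parabolic subgroup of type $(a,n-a)$. We use the following facts.
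\begin{itemize}
\item[(Z1)] Every $G_n$-module is the direct sum of components indexed by types $\ft$. The Bernstein center acts on the $\ft$-component through a ring $\fZ_\ft$ of functions on the irreducible generic $\pi$ of type $\ft$. This ring contains the coefficients of the characteristic polynomial of $\phi_\pi(w)$, for each $w\in W_F$ (\cite{H1,HM}; see also \cite[IX.7]{FS}).
\item[(Z2)] These elements act on $V_{U_a}$ through the center of $G_a\times G_{n-a}$, by the substitution $\phi=\phi_1|\cdot|^{-(n-a)/2}\oplus\phi_2|\cdot|^{a/2}$. In particular, types add. This is classical over $\C$, and it passes to $R$ because the Jacquet modules of $R[G_n/K_n(m)]$ are torsion-free.
\item[(Z3)] The type of an irreducible cuspidal representation over $\C$ or $\overline{\mathbb F}_\ell$ involves only one class (for $\overline{\mathbb F}_\ell$, see the classification in \cite[\S6]{MS}).
\end{itemize}
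We write $J_a(v)$ for the image of $v$ in $V_{U_a}$, and $J_a^0(v)$ for its component of trivial type under $G_a$.

For types $\ft$ of $G_n$ and $\fs$ of $G_j$, let $\Sw(\ft,\fs)$ be the Swan conductor of $\Hom(\phi_\tau,\phi_\pi)$, where $\pi,\tau$ have types $\ft,\fs$. If $n_\Theta$ and $u_\Theta$ are the dimensions of the $\Theta$-parts of $\ft$ and $\fs$, then
\begin{equation}\label{weights}
\Sw(\ft,\fs)=\sum_\Theta n_\Theta\sw(\Theta,\fs),\qquad D:=\dim\Hom_\I(\fs,\ft)=\sum_\Theta n_\Theta u_\Theta/d_\Theta .
\end{equation}
Here $\sw(\Theta,\fs)\geq0$ is additive in $\fs$ and depends only on restrictions to wild inertia. The integer $d_\Theta=\sum_{\theta\in\Theta}(\dim\theta)^2$ is at least $2$ unless $\Theta$ is a character.

\subsection*{Degrees}
Put $\Gamma_j=\ind_{N_j}^{G_j}\psi$. For $f\in\Ind_{N_j}^{G_j}(\psi\otimes E)$, the \emph{slice} $f_d$ is the restriction of $f$ to $\val\det=d$. We write $\ord f$ and $\deg f$ for the infimum and the supremum of the $d$ with $f_d\neq0$. We call $f$ \emph{compact} if $f\in E\otimes\Gamma_j$.

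An element $\zeta\in\fZ_\ft\otimes\fZ_\fs$ is \emph{homogeneous of degree $i$} if $\zeta(\pi,\tau\otimes z^{\val\det})=z^{-i}\zeta(\pi,\tau)$. If $E$ is a $\fZ_\ft$-module, then $(\zeta f)_{d+i}=\zeta f_d$. An element \emph{has span $[i,i']$} if it is a sum of homogeneous terms of degrees $i,\dots,i'$, of which the first and the last are units.

For a $G_n$-module $V$ we put $E=V_{N_n,\psi}$ and
\[\kappa_jv(g)=W_v(\diag(g,I_{n-j})),\qquad g\in G_j .\]
The slices of $\kappa_jv$ are compact, and $\ord\kappa_jv$ is bounded below in terms of the level of $v$ \cite[\S3.2]{MM}. We call $V$ \emph{separated} if $v\mapsto W_v$ is injective. Dividing $V$ by the kernel of this map makes it separated and does not change $E$.

\begin{lemma}\label{jacquet}
\begin{enumerate}
\item If $V$ is separated, then $V_{U_a}$ is a separated $G_{n-a}$-module.
\item If $J_a(gv)=0$ for all $g\in G_j$ and $1\leq a\leq j$, then $\kappa_jv$ is compact.
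\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vectors of $V_{U_a}$ with zero Whittaker function on $G_{n-a}$ form a $G_a\times G_{n-a}$-module $\sigma$ with zero Whittaker coinvariants. By the geometric lemma, the module induced from $\sigma$ along the opposite parabolic has zero Whittaker coinvariants too. It therefore has no nonzero map to $V$. Second adjointness \cite[Corollary 1.3]{DHKM} gives $\sigma=0$.

(2) If $J_a(w)=0$, then $w$ is a sum of vectors $(u-1)w'$ with $u\in U_a$. So $W_w$ vanishes at a diagonal matrix $t$ once $\val(t_a/t_{a+1})$ is large. By smoothness it also vanishes when this valuation is very negative. Apply this to the finitely many $w\in K_jv$.
\end{proof}

\section{The Rankin--Selberg functional equation and conductors}

\subsection{Functional equation}
For $1\leq j\leq r$ and $g\in G_j$, put
\[\kappa_j^\flat v(g)=\int_{M_{j,n-j-1}(F)}W_v\begin{pmatrix}0&1&0\\0&0&I_{n-j-1}\\g&0&y\end{pmatrix}dy .\]
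As in \cite[\S2]{JPS}, $g^{-1}y$ may be restricted to a compact set depending only on the level of $v$. The map $\kappa_j^\flat$ is $G_j$-equivariant. The slices of $\kappa_j^\flat v$ are compact, and its degree is bounded above in terms of the level. For $j=r$ there is no integral, and
\begin{equation}\label{action}
\kappa_r^\flat(\bar u(y)v)(g)=\psi((yg^{-1})_1)\,\kappa_r^\flat v(g).
\end{equation}
We let ${}^tP_n$ act on $\Gamma_r$ by this formula and by right translations.

Given $\ft$ and $\fs$, define
\begin{align*}
\Delta&=\det(1-q^{-(n-j)/2}\Fr\mid\Hom_\I(\phi_\tau,\phi_\pi)),\\
\Delta^\flat&=\det(1-q^{(n-j)/2-1}\Fr\mid\Hom_\I(\phi_\pi,\phi_\tau)).
\end{align*}
Averaging over $\I$ is defined over $R$. By Amitsur's formula, the characteristic polynomial of a linear combination of matrices is an integral expression in those of their products. So (Z1) shows that $\Delta$ and $\Delta^\flat$, and their factors attached to each class, lie in $\fZ_\ft\otimes\fZ_\fs$. The spans of $\Delta$ and $\Delta^\flat$ are $[0,D]$ and $[-D,0]$. We abbreviate $\Sw(\ft,\fs)$ to $\Sw$.

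\begin{prop}\label{FE}
There is $\alpha\in\fZ_\ft\otimes\fZ_\fs$ of span $[\Sw-D,\Sw]$ with the following property. Let $V$ have type $\ft$, let $v\in V$ have type $\fs$ under $G_j$, and put $f=\kappa_jv$ and $f^\flat=\kappa_j^\flat v$. Then $\Delta f$ and $\Delta^\flat f^\flat$ are compact, and $\Delta^\flat f^\flat=\alpha f$.
\end{prop}
\begin{proof}
Put $X=q^{(n-j)/2-s}$ and $\gamma=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau^\vee,\psi)$. By the local Langlands correspondence and our choice of $\psi$, this function is asymptotic to a nonzero multiple of $X^{\Sw}$ both at $0$ and at $\infty$. Apply \cite[\S3.3]{MM} to the universal co-Whittaker modules of \cite{H2}. It shows that the expansions of $\gamma^{\pm1}$ at $0$ and at $\infty$ have coefficients in $\fZ_\ft\otimes\fZ_\fs$. Their leading coefficients are therefore units. By unramified twisting, the coefficient of $X^i$ is homogeneous of degree $i$.

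Let $\Delta(X)$ and $\Delta^\flat(X)$ be obtained by multiplying each term of degree $i$ by $X^i$. They are multiples of $L(s,\pi\times\tau^\vee)^{-1}$ and $L(1-s,\pi^\vee\times\tau)^{-1}$ respectively. So $\Delta^\flat(X)\gamma$ is a Laurent polynomial. Let $\alpha$ be the sum of its coefficients.

Suppose first that $V=\pi$ is complex, irreducible and generic. For $W'\in\Wh(\tau^\vee,\psi^{-1})$, put $Z(f)=\sum_dX^d\int_{N_j\backslash G_j} f_dW'$. After a change of variables, \cite[Theorem 2.7]{JPS} says that $Z(f^\flat)=\gamma Z(f)$, and that $Z(\Delta f)$ and $Z(\Delta^\flat f^\flat)$ are Laurent polynomials. The bounds on $\ord f$ and $\deg f^\flat$ then confine the exponents of both polynomials to an interval depending only on $\ft$, $\fs$ and the level $m$ of $v$. A compact function orthogonal to all $W'$, for all $\tau$, is zero \cite[Lemme 3.5]{JPS0}. This proves the proposition for $\pi$, with a uniform interval.

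Fix $m\geq1$. The functional equation, and the vanishing of the slices outside this interval, form a collection of identities $\sum_iz_iW_v(g_i)=0$. Here $z_i\in\fZ_\ft$ and $g_i\in G_n$ do not depend on $V$ or on $v\in V^{K_n(m)}$, the projection to $\fs$ being included in the identities. It suffices to check them on the generator of the $\ft$-component of $R[G_n/K_n(m)]$. The Whittaker coinvariants of this module embed in $\ind_{N_n}^{G_n}\psi_\C^{-1}$. By \cite[Lemme 3.5]{JPS0} again, they are separated by the maps to the various $\pi$.
\end{proof}

For $f\neq0$ we put
\[o(f^\flat)=\ord f+\Sw=\ord(\Delta^\flat f^\flat)+D .\]
This is the order at $X=0$ of the rational continuation of $f^\flat$. When $n=1$, functions on $G_0$ have degree $0$ and we put $o=0$.

\begin{lemma}\label{degrees}
Keep this notation, with $f\neq0$.
\begin{enumerate}
\item Let $Q$ be a sum of homogeneous terms of degrees $0,\dots,\delta$, the first being a unit. If $Qf$ is compact, then $o(f^\flat)\leq\deg f^\flat+\delta$.
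\item If $Q$ has span $[-\delta,0]$, then $Qf^\flat$ has a nonzero slice of degree at most $o(f^\flat)-\delta$. Here $Q$ may lie in $B\otimes\fZ_\fs$, for any commutative $R$-algebra $B$ acting $\fZ_\ft$-linearly on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing top degrees in $Q\Delta^\flat f^\flat=\alpha Qf$ gives $\Sw+\deg Qf\leq\deg f^\flat+\delta$. Since $\ord f=\ord Qf\leq\deg Qf$, this proves (1). For (2), note that $\Delta^\flat(Qf^\flat)=Q(\Delta^\flat f^\flat)$ has order $o(f^\flat)-D-\delta$, and that $\Delta^\flat$ lowers degrees by at most $D$.
\end{proof}

The first part of the next corollary is the argument of \cite[Theorem 4.2]{MM}. The last part follows \cite{CPS}.

\begin{corollary}\label{kirillov}
Let $V$ be separated. Then $\kappa_r$ and $\kappa_r^\flat$ are injective. If $\kappa_rv$ is compact, then $J_a(v)=0$ for all $a$. If $\kappa_av=0$, then $v$ maps to zero in $(V_{U_a})_{N_{n-a},\psi}$.
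\end{corollary}
\begin{proof}
By Proposition \ref{FE}, $\kappa_r$ and $\kappa_r^\flat$ have the same kernel. It is stable under $P_n$ and ${}^tP_n$, hence under $G_n$, so it is zero. Thus
\[\ind_{N_n}^{P_n}(\psi\otimes E)\subseteq V\subseteq\Ind_{N_n}^{P_n}(\psi\otimes E).\]
By \cite[\S3]{BZ}, the left-hand module has zero Jacquet modules, and on the right-hand one the functor $\Phi^-$ is restriction to $P_{n-1}$. By exactness, $\kappa_a$ is injective on $(\Phi^-)^{n-a-1}V$. The module $(V_{U_a})_{N_{n-a},\psi}$ is a quotient of the latter.
\end{proof}

\subsection{Norms and conductors}
We write norms on spaces of row vectors additively, as $x=\log_q\|\cdot\|$, and put $(gx)(e)=x(eg)$. A norm induces norms on subquotients and on exterior powers. Let $e_1,e_2,\dots$ be the standard basis, with $F^r=\langle e_1,\dots,e_r\rangle$.

\begin{lemma}\label{norms}
For each class $\Theta$ there is a decomposition $\Gamma_r=\bigoplus_x\Gamma_{r,x}$, indexed by norms on $F^n$, such that:
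\begin{enumerate}
\item $\bar u(y)\Gamma_{r,x}=\Gamma_{r,\bar u(y)x}$;
\item every type $\fs$ occurring in $\Gamma_{r,x}$ satisfies $\sw(\Theta,\fs)=x(e_n)$;
\item every element of $\Gamma_{r,x}$ has degree at most $x(e_1)+\dots+x(e_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are irreducible representations of $W_F$ of arbitrarily large dimension having the same constituents as $\Theta$ on wild inertia \cite[\S1]{BH2}. Choose one of dimension $N\geq n$, with determinant of finite order. The corresponding cuspidal representation of $G_N$ is compactly induced from an open subgroup which is compact modulo the center \cite[8.4.1]{BK}. This subgroup fixes a norm up to an additive constant. Inducing a lattice gives an $R$-form
\[\rho=\bigoplus_x\rho_x,\qquad g\rho_x=\rho_{gx},\]
where $x$ runs over norms on $F^N$ modulo constants.

The module $\rho_{N_N,\psi}$ is torsion-free of rank one, and it is a direct sum over the $N_N$-orbits of norms. So exactly one orbit contributes, and $\rho_{N_N,\psi}\simeq R$. This orbit contains a norm $x_0$ for which the standard basis is orthogonal. Put $\omega_i=x_0(e_{N-i})$, normalized by $\omega_0=0$. We obtain the following support condition.
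\begin{itemize}
\item[($*$)] If $w\in\rho_x$ and $W_w(h)\neq0$, there is $t\in\mathbb R$ such that, for every $i$, row $N-i$ of $h$ has norm $\omega_i+t$ modulo the rows below it.
\end{itemize}
In particular $\val\det h=x(e_1\wedge\dots\wedge e_N)-\sum_i\omega_i-Nt$.

For $g\in G_r$, put
\[f_w(g)=W_w\begin{pmatrix}0&I_{N-r}\\g&0\end{pmatrix},\qquad f'_w(g)=\int W_w\begin{pmatrix}g&0&0\\y&I_{N-r-1}&0\\0&0&1\end{pmatrix}dy .\]
Identify $F^n$ with $F^r\oplus Fe_N$, and normalize each $x$ by $x(e_N\bmod F^r)=\omega_r$. Since $\rho$ is cuspidal, its restriction to the mirabolic subgroup with trivial first column is $\ind_{N_N}\psi$. By \cite[\S3]{BZ}, the map $w\mapsto f_w$ identifies $\Gamma_r$ with the twisted coinvariants of $\rho$ under a unipotent group fixing $F^n$ pointwise. Grouping the $\rho_x$ according to $x|_{F^n}$ therefore gives a direct sum decomposition of $\Gamma_r$. It satisfies (1).

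Let $w\in\rho_x$. In ($*$) we have $t=0$ on the support of $f_w$, and $t=x(e_N)$ on the support of the integrand of $f'_w$. So $f_w$ and $f'_w$ each consist of one slice, and their degrees differ by $Nx(e_N)$. They are the two sides of a functional equation \cite[Theorem 2.7]{JPS}. On the type $\fs$, its gamma factor is a monomial of degree $N\sw(\Theta,\fs)$. This proves (2).

The same argument applies with any $1\leq i<N$ in place of $r$. Apply it to a permutation of $x_0$, with $x(e_N)=\omega_i$ and $f_w(1)\neq0$. It gives $\omega_i\geq0$. Finally, ($*$) shows that $f_w$ lies in degree $x(e_1\wedge\dots\wedge e_r)-\sum_{i<r}\omega_i$, which proves (3).
\end{proof}

For $\Theta=\one$ we always take $N=n$ and $\rho$ of depth zero. Then all $\omega_i$ vanish, the norms are integer-valued, and $\kappa_r^\flat$ identifies $\rho_x$ with $\Gamma_{r,x}$. This space carries a cuspidal representation of the finite group $\GL(X_x)$, where $X_x=\{x\leq0\}/\{x<0\}$.

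For $1\leq a\leq r$, $g\in G_a$ and $h\in G_{r-a}$, define a constant term by
\[C_af(h,g)=\int_{M_{a,r-a}(F)}f\begin{pmatrix}0&h\\g&yh\end{pmatrix}dy .\]
The map $C_a$ is invariant under $U_a\cap G_r$ and equivariant under $G_a\times G_{r-a}$. Let $C_a^0f$ be the component of trivial type in the variable $g$. With $\sigma_h=\diag\left(I_a,\left(\begin{smallmatrix}0&1\\h&0\end{smallmatrix}\right)\right)$, a matrix multiplication gives
\begin{equation}\label{CT}
C_a\kappa_r^\flat v(h,\cdot)=\kappa_a^\flat(\sigma_hv).
\end{equation}
Unless stated otherwise, types of vectors now refer to the action of $G_r$.

\begin{lemma}\label{bounds}
Let $V$ be separated and $v\in V$. Suppose that $\sw(\Theta,\fs)\leq c$ for all types $\fs$ occurring in $\Lambda_mv$. Put $b=c+m$ and $f^\flat=\kappa_r^\flat v$.
\begin{enumerate}
\item We have $\deg f^\flat\leq rb$.
\item If $\Theta=\one$, then $C_a^0f^\flat(h,g)=0$ for $\val\det g>ab$.
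\item Let $e$ be the projection onto the types with $\sw(\Theta,\fs)=c$. Then $euv=uev$ for $u\in\Lambda_{m+1}$.
\item If $v$ is fixed by $K_r(1)$ and $\Lambda_0$, then (1) and (2) hold with $b=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a slice of $f^\flat$ has a nonzero component in $E\otimes\Gamma_{r,x}$. By Lemma \ref{norms}, $x(e_n+y)\leq c$ for all $y\in\varpi^m\fo^r$. Hence $x(e_i)\leq b$ for $i\leq r$, which gives (1). For $y\in\varpi^{m+1}\fo^r$ we get $x(y)<c$. So $x(e_n+y)=c$ if and only if $x(e_n)=c$, which gives (3).

For (2), it suffices by linearity to treat $\kappa_r^\flat w$ with $w\in\rho_x$ and $x$ as above. If
\[\kappa_a(\sigma_hw)(g)=W_w\begin{pmatrix}g&0&0\\0&0&1\\0&h&0\end{pmatrix}\]
is nonzero, then ($*$) holds with $t=x(e_n\bmod\langle e_{a+1},\dots,e_r\rangle)\geq0$. Hence
\begin{equation}\label{exponent}
\val\det g=x(e_1\wedge\dots\wedge e_a\bmod\langle e_{a+1},\dots,e_n\rangle)-at\leq ab .
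\end{equation}
On the trivial type of $G_a$, the gamma factor of $\rho$ is a monomial of degree $0$. So the same bound holds for that component of $\kappa_a^\flat(\sigma_hw)$, and we conclude by \eqref{CT}.

In (4) we may take $\Theta=\one$ and $c=m=0$. Then $\{x\leq0\}=L\oplus\fo e_n$ for a lattice $L\supseteq\fo^r$. Let $Y$ be the image of $\fo^r$ in $X_x$. Choose a basis of $L$ adapted to $\fo^r$. It shows that the stabilizer of $x$ in $K_r(1)\Lambda_0$ has image containing $1+\Hom(X_x/Y,Y)$. The component at $x$ is fixed by this group, so cuspidality forces $Y=0$. Thus $x(e_i)\leq-1$ for $i\leq r$, and the proofs of (1) and (2) apply.
\end{proof}

\subsection{A refinement in characteristic zero}
This subsection takes place in the complex setting. Let $X$ be a space of dimension $r+1$ over $\mathbb F_q$, with a hyperplane $X_\infty$. Let $P(X)$ be the group of automorphisms preserving $X_\infty$ and acting trivially on $X/X_\infty$. Consider the complete flags whose line is not in $X_\infty$. Let $S(X)$ be the space of functions on these flags which sum to zero whenever one member varies and the others are fixed. This is the Steinberg representation of the affine group \cite{So,Lu}. It is irreducible, and isomorphic to the restriction to $P(X)$ of any irreducible cuspidal representation of $\GL(X)$.

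For $f\in S(X)$ and a hyperplane $H\neq X_\infty$, let $f_H\in S(H)$ be the restriction of $f$ to the flags through $H$. For a subspace $Z\neq0$, let $T_Zf$ be the orthogonal projection of $\sum_{H\not\supseteq Z}f_H$ to $S(X)$. We put $T_X=1$ if $r=0$. The operator $T_Z$ is self-adjoint, and
\begin{equation}\label{mass}
\langle T_Zf,f\rangle=\sum_{H\not\supseteq Z}\|f_H\|^2 .
\end{equation}

\begin{lemma}\label{finite}
\begin{enumerate}
\item If $H\supseteq Z$, then $(T_Zf)_H=q^{-1}T_Z(f_H)$.
\item The eigenvalues of $T_Z$ are of the form $q^{-j}$ with $j\in\Z_{\geq0}$, and $T_Z$ commutes with $T_l$ for every line $l\subseteq Z$.
\item Let $q>2$, let $\mu\geq0$ be an integer and let $Z$ be a plane. Suppose that, for $q$ of the lines $l\subset Z$, the vector $f$ involves only eigenvalues $\leq q^{-\mu}$ of $T_l$. For such an $l$, let $f'$ be the component of $f$ of eigenvalue $q^{-\mu}$. Then $f'_H=0$ whenever $H\cap Z=l$.
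\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $S(X)$ is the kernel of the map $\partial:\bigoplus_HS(H)\to\bigoplus_YS(Y)$ which sums over $H$. Here $Y\not\subseteq X_\infty$ has codimension $2$, and for $r=1$ the target is $\C$. We claim that the orthogonal projection onto this kernel is $1-q^{-1}\partial^*\partial$. It suffices to show that $\partial\partial^*g=qg$ for $g$ in the image of $\partial$. This is clear for $r=1$.

For $r>1$, the vector $(\partial^*g)_H$ is the projection of $(g_Y)_{Y\subset H}$ to $S(H)$. By induction,
\[(\partial\partial^*g)_Y=\sum_{H\supset Y}\bigl(g_Y-q^{-1}(\partial_H^*\partial_Hg)_Y\bigr).\]
There are $q+1$ terms. Fix a flag in $Y$, with hyperplane $Y'$. At this flag, $\sum_{H\supset Y}\partial_Hg$ counts $g_Y$ exactly $q+1$ times, and every other $g_{Y_1}$ with $Y_1\supset Y'$ once. The sum of all these $g_{Y_1}$, including $g_Y$, vanishes because $g$ is in the image of $\partial$. So $\sum_H(\partial_H^*\partial_Hg)_Y=qg_Y$, and the claim follows.

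Apply the claim to $f_1=\sum_{H'\not\supseteq Z}f_{H'}$. For $Y\subset H$, the vector $(\partial f_1)_Y$ is $0$ if $Y\supseteq Z$, and is $-(f_H)_Y$ otherwise. This gives (1).

(2) Let $S_j$ consist of the $f$ vanishing on all flags whose member of codimension $j$ contains $Z$. Then $S_0=0$, and $S_j=S(X)$ for large $j$. Iterating (1) shows that $(T_Z-q^{-j})S_{j+1}\subseteq S_j$ and $T_lS_j\subseteq S_j$. Both assertions follow by self-adjointness.

(3) A hyperplane not containing $Z$ contains exactly one line of $Z$. By \eqref{mass}, the sum of the $q$ given operators $T_l$ is at least $(q-1)T_Z$. By (2), each $T_Z$-eigencomponent of $f$ satisfies the hypothesis. Its eigenvalue $q^{-j}$ thus satisfies $(q-1)q^{-j}\leq q^{1-\mu}$. As $q>2$, we get $j\geq\mu$. Therefore $\langle(T_Z-T_l)f',f'\rangle\leq0$. By \eqref{mass}, this number is $\sum_{H\cap Z=l}\|f'_H\|^2$.
\end{proof}

\begin{lemma}\label{refined}
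Let $q>2$. There is an integer-valued function $\mu$ on types, with $\mu(\fs\oplus\one)=\mu(\fs)+1$, having the following property. Order the pairs $\lambda(\fs)=(\sw(\one,\fs),-\mu(\fs))$ lexicographically. Let $V$ be separated and $0\neq v\in V$. Let $(c,-\mu)$ be the maximum of $\lambda$ on the types occurring in $\Lambda_0v$, and let $e$ be the projection onto the types attaining it. Then $euv=uev$ for $u\in\Lambda_1$, and $C_1^0\kappa_r^\flat(ev)(h,g)=0$ for $\val g>c-1$.
\end{lemma}
\begin{proof}
Use the decomposition attached to $\Theta=\one$. We have $\Gamma_{r,x}\simeq S(X_x)$, where $X_\infty$ is the reduction of $F^r$. Bars denote reductions of subspaces, and $\bar y$ is the reduction of the line $Fy$. Let $T$ act on each $\Gamma_{r,x}$ by $T_{\bar e_n}$. It commutes with $G_r$ and is diagonalizable with finitely many eigenvalues. The endomorphism ring of the $\fs$-component of $\Gamma_r$ is the domain $\fZ_\fs$ \cite{H2}. So $T$ acts there by a scalar, which we call $q^{-\mu(\fs)}$.

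Put $H=\langle e_2,\dots,e_n\rangle$ and $\theta_d(f)=C_1^0f(\cdot,\varpi^d)$. By the proof of Lemma \ref{bounds}(2), $\theta_d(\kappa_r^\flat w)(h)$ is a fixed nonzero multiple of $\int_{\fo^\times}\kappa_1(\sigma_hw)(\varpi^dz)\,dz$. Thus $\theta_d:\Gamma_r\to\Gamma_{r-1}$ is nonzero and ${}^tP_{n-1}$-equivariant. It is onto, since $\Gamma_{r-1}$ is irreducible under ${}^tP_{n-1}$. It is also invariant under the elements of ${}^tP_n$ which fix $H$ pointwise and have unit determinant.

We describe $\theta_d$ on $\Gamma_{r,x}$. If $\bar H=X_\infty$, this invariance includes the unipotent radical of $P(X_x)$, so $\theta_d=0$. Otherwise $\theta_d$ factors through the coinvariants under the pointwise stabilizer of $\bar H$ in $P(X_x)$. These coinvariants are $S(\bar H)$, via $f\mapsto f_{\bar H}$. Indeed $S(X_x)$ is the Gelfand--Graev representation of $\GL_r(\mathbb F_q)$, whose Jacquet module is that of $\GL_1\times\GL_{r-1}$, so the dimensions agree. Next, the irreducible ${}^tP_{n-1}$-module $\Gamma_{r-1}$ is compactly induced from $\Gamma_{r-1,x|_H}\simeq S(\bar H)$. By Frobenius reciprocity and Schur's lemma, $\theta_d$ is a multiple of the map $f\mapsto f_{\bar H}\in\Gamma_{r-1,x|_H}$. Lemma \ref{finite}(1) now gives $\theta_dT=q^{-1}T\theta_d$. By (Z2) and surjectivity, $\mu(\fs\oplus\one)=\mu(\fs)+1$.

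Let $f$ be a nonzero component of $\kappa_r^\flat v$ at a norm $x$ with $x(e_n)=c$. After applying a linear form on $E$, we regard $f$ as an element of $S(X_x)$. The element $\bar u(y)$ carries $T_{\overline{e_n+y}}$ on $\Gamma_{r,x}$ to $T$ on $\Gamma_{r,\bar u(y)x}$. For $y\in\varpi\fo^r$ we have $x(y)<c$, so $\overline{e_n+y}=\bar e_n$. With Lemma \ref{bounds}(3), this proves the first assertion.

By \eqref{exponent}, $\theta_d$ vanishes on $\Gamma_{r,x}$ for $d>c$. It also vanishes for $d=c$, unless $x(e_1)=c$ and $\bar e_1\not\subseteq\bar H$. In that case put $Z=\bar e_1+\bar e_n$. The vectors $e_n+ze_1$ with $z\in\fo$ all have norm $c$, and they reduce to $q$ lines of $Z$. By the choice of $(c,-\mu)$, the hypothesis of Lemma \ref{finite}(3) holds for these lines. Since $\bar H\cap Z=\bar e_n$, we get $(ef)_{\bar H}=0$. Hence $\theta_c(ef)=0$.
\end{proof}

\section{Kirillov models}

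\subsection{Orders of vanishing via Jacquet modules}
Let $V$ be separated of type $\ft$, and let $0\neq v\in V$ have type $\fs$. We consider three conditions on $v$.
\begin{itemize}
\item $\mathrm A(\Theta,b)$: for some $v'$ and $m$, the vector $v$ is the $\fs$-component of $v'$, and $\sw(\Theta,\fs')+m\leq b$ for all $\fs'$ occurring in $\Lambda_mv'$.
\item $\mathrm B$: the vector $v$ is fixed by $K_r(1)$ and $\Lambda_0$.
\item $\mathrm C$ (in the complex setting, with $q>2$): the vector $v$ is the $\fs$-component of some $v'$, and $\lambda(\fs')\leq\lambda(\fs)$ for all $\fs'$ occurring in $\Lambda_0v'$.
\end{itemize}
Each condition passes from $v$ to $kv$, for $k\in K_r$. Each also passes to $J_a^0(v)$, viewed as a vector for $G_{n-a}$, when it is nonzero. Indeed $J_a^0$ is $G_{n-a}$-equivariant, and a type $\fs'$ occurs in $J_a^0(w)$ only if $\fs'\oplus\one^a$ occurs in $w$.

\begin{prop}\label{induction}
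Let $n_0$ and $u_0$ be the multiplicities of $\one$ in $\ft$ and $\fs$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\mathrm A(\one,b_0)$ and $\mathrm A(\Theta,b)$ hold;
\item[(b)] $\mathrm B$ holds, and $b_0=b=-1$;
\item[(c)] $\mathrm C$ and $\mathrm A(\Theta,b)$ hold, and $b_0=\sw(\one,\fs)-1$.
\end{enumerate}
Then, for some $0\leq i\leq\min(n_0,u_0)$,
\[o(\kappa_r^\flat v)\leq ib_0+(r-i)b+\sum_{t=0}^{i-1}(n_0-t)+D-n_0u_0 .\]
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $f^\flat=\kappa_r^\flat v$.

\emph{Case 1: $J_a^0(gv)=0$ for all $1\leq a\leq r$ and all $g\in G_r$.} Write $\Delta=\Delta_0\Delta'$, where $\Delta_0$ is the factor of the trivial class. Then $\Delta'$ has span $[0,D-n_0u_0]$. We claim that $\kappa_r(\Delta'v)$ is compact. Lemmas \ref{degrees}(1) and \ref{bounds} then give the result with $i=0$.

By Lemma \ref{jacquet}(2), it suffices to show that $Y_a=J_a(R[G_r]\Delta'v)$ is zero for all $a$. Suppose not, and take $a$ minimal. The proper Jacquet modules of the $G_a$-module $Y_a$ then vanish. By (Z3) and our assumption, no type of $G_a$ occurring in $Y_a$ contains $\one$. By (Z2), $\Delta_0$ therefore acts on $Y_a$ through the centers of $G_{n-a}$ and $G_{r-a}$, as $1$ plus terms of positive degree. This action is injective, because $\kappa_{r-a}$ is injective on $V_{U_a}$ by Lemma \ref{jacquet}(1) and Corollary \ref{kirillov}. But $\kappa_r(\Delta v)$ is compact, so $\Delta_0Y_a=0$. This is a contradiction.

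\emph{Case 2: some $J_a^0(gv)$ is nonzero.} Take $a$ minimal. By the Iwasawa decomposition we may take $g\in K_r$, and then assume $g=1$. Put $\bar v=J_a^0(v)$ and $\bar f^\flat=\kappa_{r-a}^\flat\bar v$. We have $a\leq\min(n_0,u_0)$. In the complex setting $a=1$, since for $a>1$ no complex cuspidal representation of $G_a$ has trivial type. We shall prove that
\begin{equation}\label{step}
o(f^\flat)\leq o(\bar f^\flat)+ab_0+n_0 .
\end{equation}
Passing to $\bar v$ lowers $n_0$ and $u_0$ by $a$, and leaves $D-n_0u_0$ unchanged. Since $n_0\leq\sum_{t<a}(n_0-t)$, the proposition follows from \eqref{step} by induction.

Write $\fs=\fs'\oplus\one^a$. By (Z2),
\[C_a^0(\Delta^\flat f^\flat)=\Delta_1\Delta_2\,C_a^0f^\flat ,\]
where $\Delta_1\in\fZ_\ft\otimes\fZ_{\fs'}$ acts on the variable $h$ and $\Delta_2\in\fZ_\ft\otimes\fZ_{\one^a}$ acts on $g$. Their spans are $[-D_1,0]$ and $[-D_2,0]$, with $D_1+D_2=D$. By Lemma \ref{degrees}(2) there is $h\in G_{r-a}$ with
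\[\Delta_1\bar f^\flat(h)\neq0,\qquad\val\det h\leq o(\bar f^\flat)-D_1 .\]
Let $e^0$ be the projection onto the trivial type of $G_a$, and put $w=\sigma_h\Delta_1e^0v$. The image of $w$ in $(V_{U_a})_{N_{n-a},\psi}$ is $\Delta_1\bar f^\flat(h)$. So $\kappa_aw\neq0$, by Corollary \ref{kirillov}. By \eqref{CT},
\[\kappa_a^\flat w=(\Delta_1C_a^0f^\flat)(h,\cdot).\]
Lemma \ref{bounds}, or Lemma \ref{refined} in case (c), gives $\deg\kappa_a^\flat w\leq ab_0$. Here we use that these support bounds pass from $v'$ to its $\fs$-component, by (Z2).

Next we find a short recurrence for $\kappa_aw$. Consider
\[\chi(T)=\det(T-q^{(n-a)/2}\Fr^{-1}\mid\phi_\pi^\I),\qquad\chi_a(T)=\det(T-\Fr^{-1}\mid\phi_\tau),\]
with coefficients in $\fZ_\ft$ and $\fZ_{\one^a}$ respectively. Let $Q$ be the constant coefficient of the remainder of $\chi$ modulo $\chi_a$. The constant coefficient of the remainder of $T^j$ is homogeneous of degree $j$. So $Q$ has terms of degrees $0,\dots,n_0$, and the first is the unit $\chi(0)$. By (Z2), $\chi_a$ divides $\chi$ on $e^0V_{U_a}$. Hence $J_a(gQw)=0$ for all $g\in G_a$.

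For $a'<a$ and $g\in G_a$, minimality gives $J_{a'}(ge^0v)=J_{a'}^0(ge^0v)=0$. The kernel of $J_{a'}$ is stable under $\fZ_\ft$ and $\diag(I_a,G_{n-a})$, so $J_{a'}(gQw)=0$ as well. Thus $Q\kappa_aw$ is compact, by Lemma \ref{jacquet}(2). Lemma \ref{degrees}(1) gives $o(\kappa_a^\flat w)\leq ab_0+n_0$.

By Lemma \ref{degrees}(2), the function $\Delta_2\kappa_a^\flat w=C_a^0(\Delta^\flat f^\flat)(h,\cdot)$ has a nonzero slice of degree at most $ab_0+n_0-D_2$. Therefore
\[\ord(\Delta^\flat f^\flat)\leq\val\det h+ab_0+n_0-D_2\leq o(\bar f^\flat)+ab_0+n_0-D,\]
which is \eqref{step}.
\end{proof}

\begin{thm}\label{order}
Let $V$ be separated and $0\neq v\in V$. Put $\epsilon=1$ in the complex setting with $q>2$, or if $v$ is fixed by $K_r(1)$ and $\Lambda_0$. Otherwise put $\epsilon=0$. Then, for some $u\in\Lambda_0$,
\[\ord\kappa_r(uv)\leq\binom n2+(1-\epsilon)r .\]
\end{thm}
\begin{proof}
We may assume that $V$ has a single type $\ft$. Linear combinations and projections to types do not decrease the least order. So it suffices to bound the order of one nonzero component of one element of the span $M_1$ of $\Lambda_0v$.

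Suppose first that $v$ is fixed by $K_r(1)$ and $\Lambda_0$. By restriction of scalars we may work in the integral setting. Then $v$ has trivial type, and Proposition \ref{induction}(b) gives
\[\ord\kappa_rv\leq-r+\sum_{t<r}(n-t)=\binom n2 .\]

In the remaining cases, list the classes $\Theta_1,\Theta_2,\dots$ of $\ft$ so that their dimensions satisfy $n_1\geq n_2\geq\cdots$. In case of a tie, put characters first. If $\Theta_1$ is a character, twist $V$ so that $\Theta_1=\one$.

We define nonzero modules $M_k$, stable under $\Lambda_{k-1}$, as follows. Let $c_k$ be the maximum of $\sw(\Theta_k,\cdot)$ on the finitely many types occurring in $M_k$. Let $M_{k+1}$ be the projection of $M_k$ onto the types attaining it. If $\epsilon=1$ and $\Theta_1=\one$, maximize $\lambda$ at the first step instead. Stability follows from Lemmas \ref{bounds}(3) and \ref{refined}.

Let $w$ be a nonzero component, of type $\fs$, of an element of the last module. Then $\Sw(\ft,\fs)=\sum n_kc_k$, and $w$ satisfies $\mathrm A(\Theta_k,b_k)$ with $b_k=c_k+k-1$. It also satisfies $\mathrm C$ if $\epsilon=1$ and $\Theta_1=\one$. Put
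\[b=\min_kb_k,\qquad\delta=n_1-n_2,\qquad s=n-n_1-n_2 .\]
List each $b_k$ with multiplicity $n_k$, in the order of the indices, and delete the last entry. Summing the other $r$ entries gives, for $i\leq\min(n_1,r)$,
\[ib_1+(r-i)b\leq\Sw(\ft,\fs)+L,\qquad L=\begin{cases}0&\text{if }n_2=0,\\ n_2-1+\binom{s+1}2&\text{if }n_2>0.\end{cases}\]
Lemma \ref{degrees}(1) with $Q=\Delta$, together with Lemma \ref{bounds}(1), now gives
\begin{equation}\label{crude}
\ord\kappa_rw\leq rb-\Sw(\ft,\fs)+D\leq L+D .
\end{equation}
If $\Theta_1=\one$, we can also apply Proposition \ref{induction}, with $b_0=b_1-\epsilon$. By \eqref{weights} we have $D-n_0u_0\leq n_2(r-i)$, so
\begin{equation}\label{fine}
\ord\kappa_rw\leq L+\sum_{t<i}(n_1-t-\epsilon)+n_2(r-i)\leq L+rn_2+\binom\delta2+(1-\epsilon)\delta .
\end{equation}
If $\Theta_1$ is not a character, \eqref{weights} gives $D\leq r\max(n_1/2,n_2)$. We distinguish three cases.

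\emph{Suppose $n_2=0$.} If $\Theta_1=\one$, the first inequality of \eqref{fine}, with $i\leq r$, gives the theorem. Otherwise \eqref{crude} gives $\ord\kappa_rw\leq rn/2=\binom n2$.

\emph{Suppose $n_2>0$ and $\delta+s>0$.} Then $n_2-1+s\leq n_2(\delta+s)$, so
\[L+rn_2+\binom\delta2\leq rn_2+n_2(\delta+s)+\binom{\delta+s}2=\binom n2 .\]
Since $\delta\leq r$, this settles the case $\Theta_1=\one$. If $\Theta_1$ is not a character, then $r\geq n_2+s+1$. Hence $L\leq r(n_2+s)/2$, that is, $L+rn_1/2\leq\binom n2$. Together with the previous display, this shows that \eqref{crude} suffices.

\emph{Suppose $\delta=s=0$.} Then $L=n_2-1$ and $D\leq rn_2=\binom n2$. So \eqref{crude} suffices unless $D>(r-1)n_2$. In that case \eqref{weights} forces $\fs$ to be a sum of characters taken among $\Theta_1$ and $\Theta_2$, with multiplicities $u_1+u_2=r$. It remains to show that $rb\leq\Sw(\ft,\fs)$.

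If $u_2=0$, then $b=c_1=0$. Otherwise both classes are characters. Let $\sigma\in\Z_{\geq0}$ be the Swan conductor of their quotient. Then $\Sw(\ft,\fs)=\sigma n_2r$ and $b=\min(\sigma u_2,\sigma u_1+1)$. Either $u_2\leq n_2$ or $u_1<n_2$, so $b\leq\sigma n_2$, as required.
\end{proof}

\subsection{Integral Kirillov models}\label{final}
We return to the character $\psi$ of the introduction.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $W_v\neq0$. Some value of $W_v$ stays nonzero after localizing at a maximal ideal of $R_0$. This localization is a discrete valuation ring of residue characteristic $\ell\neq p$. It has a faithfully flat map to the ring $R$ of the integral setting, so we may extend scalars to $R$. If $V$ is a $\Q$-vector space, we extend scalars to $\C$ instead. We then replace $V$ by its separated quotient.

Put $z=\diag(\varpi^mI_r,1)$. It commutes with $G_r$, and $z\Lambda_mz^{-1}=\Lambda_0$. Replacing $v$ by $zv$ lowers $d$ by $rm$ and reduces us to $m=0$. Finally, the function
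\[g\mapsto W_v(\diag(\varpi^{-r},\dots,\varpi^{-1},1)g)\]
is the Whittaker function of $v$ for the character $y\mapsto\psi(y/\varpi)$, which is trivial on $\fp$ but not on $\fo$. This change raises all degrees by $\binom n2$. So Theorem \ref{order} shows that $W_v$ does not vanish on $P_n^{\leq d}\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Evaluation at $1$ induces a map $\mathrm{ev}:\Wh_{N_n,\psi}\to A$. If $a\in A$ kills the image of a generator, it kills every value of every function in $\Wh$. It then kills $\Wh$, and hence the generator. So $\mathrm{ev}$ is injective. As $\Lambda_m\subseteq K_n(m)$, the first assertion follows from Theorem \ref{general}.

For the second, let $W^\circ$ be the complex spherical Whittaker function with $W^\circ(1)=1$ and all Satake parameters equal to $q^{(n-1)/2}$. By Shintani's formula \cite{Sh}, it takes values in $R_0$ and vanishes on $P_n^{\leq-1}$. By exactness and uniqueness of Whittaker models, evaluation at $1$ identifies the coinvariants of $R_0[G_n]W^\circ$ with $R_0$. So the image $\Wh$ of $R_0[G_n]W^\circ\otimes A$ in $\Ind_{N_n}^{G_n}\psi_A$ has coinvariants $A$. The function $g\mapsto W^\circ(gz^{-1})$, with $z$ as above, defines a nonzero element of $\Wh$. It is fixed by $K_n(m)$ and $K_{n-1}$, and it vanishes on $P_n^{\leq(n-1)m-1}$.
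\end{proof}

\begin{corollary}\label{integral}
Let $A$, $\Wh$, $W$ and $d$ be as in Theorem \ref{main}. The values of $W$ on $P_n^{\leq d}$ generate the same ideal of $A$ as its values on $G_n$. In particular, let $W$ be a Whittaker function of level $m$ of an integral irreducible generic $\overline{\Q}_\ell$-representation. Then $W$ is $\overline{\Z}_\ell$-valued as soon as it is so on $P_n^{\leq(n-1)(m+1)}$.
\end{corollary}
\begin{proof}
Identify the cyclic module $E=\Wh_{N_n,\psi}$ with an ideal of $A$. The values on $P_n^{\leq d}$ generate a submodule of the form $IE$, for an ideal $I$. Apply Theorem \ref{general} to $\Wh/I\Wh$, whose coinvariants are $E/IE$. It shows that every value of $W$ lies in $IE$.

For the last assertion, let $\Wh$ consist of the $\overline{\Z}_\ell$-valued functions of the Whittaker model. It is a lattice \cite{V}, and its coinvariants are $\overline{\Z}_\ell$ by exactness and \cite[Corollary 4.3]{MM}. Apply the first assertion to a nonzero multiple of $W$ lying in $\Wh$.
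\end{proof}

\end{document}
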